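# Resampling One Vertex: A Short Proof of the Low-Degree Threshold for Independent Sets in Sparse Random Hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dhawan and Wang proved that in a random $r$-uniform hypergraph of large constant average degree $d$, the largest density of an independent set that low-degree polynomials can find is asymptotically $\left(\frac1{r-1}\cdot\frac{\log d}{d}\right)^{1/(r-1)}$. We give a short, self-contained proof of both halves of this theorem. For impossibility, we place the input inside one larger random hypergraph and resample a single vertex, with no interpolation path. For achievability, we write the greedy algorithm as an explicit recursive polynomial, with no local limit. Both halves come out stronger than the original statements. The impossibility argument also applies, with different constants, to balanced independent sets in $r$-partite hypergraphs.

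## 1 Introduction

An *$r$-uniform hypergraph* consists of a vertex set $V$ and a family of $r$-subsets of $V$, called *edges*. A set of vertices is *independent* if it contains no edge. Its *density* is the fraction of $V$ that it occupies.

#### Independent Sets in Graphs and Hypergraphs

Consider the Erdős–Rényi $r$-uniform hypergraph with $n$ vertices and average degree $d$, where $d$ is a large constant and $n\to\infty$. Put

$$\rho:=\left(\frac1{r-1}\cdot\frac{\log d}{d}\right)^{1/(r-1)}.$$

The largest independent set has density about $r^{1/(r-1)}\rho$, by work of Frieze [Fri90] for graphs and of Krivelevich and Sudakov [KS98] in general. The greedy algorithm reaches only about $\rho$. The main theorem of Dhawan and Wang [DW24] says that low-degree polynomials stop at the same point.

**Theorem** (Informal version of Theorems 1.4 and 1.5). *Fix $\varepsilon>0$ and $r\ge2$, and let $d$ be large.*

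- *Some polynomial of constant degree finds an independent set of density $(1-\varepsilon)\rho$ with high probability.*
- *No polynomial of degree up to a small multiple of $n$ finds one of density $(1+\varepsilon)\rho$ with high probability.*

Our purpose is to give a simpler proof, which occupies Sections 2 and 3.

#### Balanced Independent Sets in Multipartite Hypergraphs

Dhawan and Wang also treat $r$-partite hypergraphs, where the independent set must be divided among the parts in prescribed proportions. This extends work of Perkins and Wang [PW24] on bipartite graphs. In [DW24] the impossibility result for this model needs a separate and more involved analysis. Here one argument serves both models. Section 4 gives the details and is not needed for the main theorem.

### 1.1 Relation to Prior Work

**Overlap gaps.** Gamarnik and Sudan [GS14] introduced the overlap gap method, and Rahman and Virág [RV17] used it to find the threshold for local algorithms on graphs. Gamarnik, Jagannath and Wein [GJW20] extended the method to low-degree polynomials, and Wein [Wei22] obtained the sharp threshold for $r=2$.

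The impossibility proofs of [Wei22, DW24] run the algorithm along a long path of correlated instances. They use four estimates:

1. a first moment bound for a "ladder" of independent sets spread over the instances;
2. an upper bound on the independence number;
3. a bound on the overlap of independent sets with a fixed set;
4. a lower bound on the probability that every step of the path is stable.

Huang and Sellke [HS25] replace the fourth by a correlation inequality for Markov chains. For graphs, they obtain success probability $o(1)$ at degree $o(n)$. The recent work [DKMMW26] on induced matchings also follows the path method.

We keep Wein's ladder, but only in a single hypergraph. The path and estimates 2–4 are replaced by a comparison of two probabilities.

**Clusters and single perturbations.** Coja-Oghlan and Efthymiou [CE15] showed that, above the greedy threshold, almost all independent sets of a given size in a random graph fall into small separated classes. Our Proposition 3.1 constrains *every* cluster, which matters because an algorithm need not return a typical solution. Gong, Huang, Li and Sellke [GHLS26] use a single perturbation of the input to prove hardness of finding isolated perceptron solutions. Their mechanism, Pitt's correlation inequality, is different from ours.

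**Low-degree algorithms.** The achievability proof in [DW24] starts from the Nie–Verstraëte analysis of a greedy process on regular hypertrees [NV21]. It transfers that process to Galton–Watson hypertrees and then, following [Wei22], to polynomials through local convergence and concentration of neighborhood counts. We use the classical sequential analysis of the greedy algorithm [GM75], run in a bounded number of rounds. Such rounds also appear in [DKMMW26], where they are simulated by truncating neighborhoods.

We are not aware of earlier uses of the enlarged hypergraph argument of Section 3.3 or of the error-free recursion of Section 3.1.

### 1.2 The Low-Degree Framework

The definitions are those of [GJW20, Wei22, DW24]. We encode a hypergraph on $V$ by the $0/1$ vector $A$ indexed by its potential edges. A *random polynomial of degree $D$* is a map $f(A,\omega)=(f_v(A,\omega))_{v\in V}$. Here $\omega$ is a seed independent of $A$, and each $f_v(\cdot,\omega)$ is a real polynomial of degree at most $D$.

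**Definition 1.1.** Let $I=\{v: f_v(A,\omega)\ge1\}$. A vertex $v$ is an *error* if $f_v(A,\omega)\in(1/2,1)$, or if $v$ lies in an edge contained in $I$. If there are at most $\eta|V|$ errors, $V_f^\eta(A,\omega)$ is $I$ with the errors removed. Otherwise it is empty. In both cases it is an independent set.

**Definition 1.2.** We say that $f$ *$(k,\delta,\xi,\eta)$-optimizes* the independent set problem in a random hypergraph $A$ if

$$\mathbb E\|f(A,\omega)\|^2\le\xi k\qquad\text{and}\qquad \mathbb P\big[|V_f^\eta(A,\omega)|\ge k\big]\ge1-\delta .$$

Now suppose that $V$ has parts $V_1,\dots,V_r$. We say that $f$ *$(k_1,\dots,k_r,\delta,\xi,\eta)$-optimizes* the balanced problem if $\mathbb E\|f\|^2\le\xi\sum_i k_i$ and, with probability at least $1-\delta$, the set $V_f^\eta$ has at least $k_i$ vertices in each $V_i$.

### 1.3 Main Results

**Definition 1.3.** The hypergraph $\mathcal H_r(n,p)$ has vertex set $[n]$, and every $r$-subset is a potential edge. The hypergraph $\mathcal H(r,n,p)$ has parts $V_1,\dots,V_r$ of size $n$, and its potential edges are the sets with one vertex in each part. In both models the potential edges are present independently with probability $p$.

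In the next two theorems, $p=d/\binom{n-1}{r-1}$.

**Theorem 1.4** (Achievability). *Let $0<\varepsilon<1$ and $r\ge2$. For every sufficiently large $d$ there are $D,C>0$ and $\xi\ge1$ with the following property. For all large $n$, some deterministic polynomial of degree $D$ $\big((1-\varepsilon)\rho n,\,e^{-Cn},\,\xi,\,\eta\big)$-optimizes the independent set problem in $\mathcal H_r(n,p)$ for every $\eta\ge0$.*

**Theorem 1.5** (Impossibility). *Let $\varepsilon>0$ and $r\ge2$. For every sufficiently large $d$ there are $\eta,c,n^*>0$ with the following property. Suppose that*

$$n\ge n^*,\qquad \xi\ge1,\qquad 1\le D\le cn/\xi,\qquad \delta\le c,\qquad k\ge(1+\varepsilon)\rho n .$$

*Then no random polynomial of degree $D$ $(k,\delta,\xi,\eta)$-optimizes the independent set problem in $\mathcal H_r(n,p)$.*

These contain the corresponding theorems of [DW24]. There, achievability is proved for $\eta>0$ with $\delta=\exp(-Cn^{1/3})$. Impossibility is proved for $D\le C_1n/(\xi\log n)$ and $\delta\le\exp(-C_2\xi D\log n)$, which is covered by Theorem 1.5 with $C_1=c$ and $C_2=1$. A short supplement, Proposition 3.3, shows that the success probability tends to zero when $\xi D=o(n)$.

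For the multipartite model, fix positive rationals $\gamma_1,\dots,\gamma_r$ with sum $1$. A set $S$ is *$\gamma$-balanced* if $|S\cap V_i|=\gamma_i|S|$ for all $i$. Put

$$\Gamma:=\prod_i\gamma_i,\qquad \sigma:=\rho\,\Gamma^{-1/(r-1)},\qquad \tau:=\sigma\,\gamma_{\max}^{1/(r-1)}.$$

**Theorem 1.6** (Balanced independent sets). *Let $0<\varepsilon<1$, let $d$ be sufficiently large, and consider $\mathcal H(r,n,p)$ with $p=d/n^{r-1}$.*

1. *With probability $1-e^{-\Omega(n)}$, the largest $\gamma$-balanced independent set has size between $(1-\varepsilon)\sigma n$ and $(1+\varepsilon)\sigma n$.*
2. *For $k_i=(1-\varepsilon)\gamma_i\tau n$, some polynomial of degree $1$ $(k_1,\dots,k_r,e^{-\Omega(n)},O(1),0)$-optimizes the balanced problem.*
3. *Theorem 1.5 holds for the balanced problem, with its condition on $k$ replaced by $k_i\ge(1+\varepsilon)\gamma_i\tau n$ for all $i$.*

### 1.4 Proof Overview

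**Achievability.** Split the vertices into blocks, and accept a vertex if it forms no edge with accepted vertices of earlier blocks. The test "this count is zero" is replaced by a polynomial that is exact on small counts and nonnegative on all counts. A large count can then only block extra vertices, and never creates a conflict.

**Impossibility.** Give every vertex $M$ copies, and draw one random hypergraph $G$ on all $Mn$ copies. Selecting one copy of each vertex produces a correctly distributed input, and the output is an independent set of $G$. A first moment bound shows that each cluster of large independent sets of $G$ lies almost entirely within a small set of vertices, its *core*.

The core of the output contains many selected copies. Since $M$ is large, a fresh random copy is much less likely to lie in it than a selected one. So replacing a single selected copy changes the core with probability bounded away from zero. A polynomial of degree $D$ moves far enough for this to happen with probability only $O(\xi D/n)$.

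### 1.5 Concluding Remarks

The impossibility proof uses the degree of $f$ only through Lemma 2.1. It therefore applies to any algorithm that is comparably insensitive to resampling a random vertex. It does not address the conjectures of [DW24] on general polynomial-time algorithms. We have not tried to optimize how large $d$ must be.

## 2 Preliminaries

### 2.1 Notation

Asymptotic notation refers to $n\to\infty$ with $r,\varepsilon,d$ (and $\gamma$) fixed. We always assume that $d$ is large in terms of $r,\varepsilon$ (and $\gamma$), and that $n$ is large in terms of all of these. Write

$$\lambda:=\frac{\log d}{r-1}.$$

Since $\rho=\lambda^{1/(r-1)}e^{-\lambda}$, we have

$$e^{-\lambda}\le\rho\le\lambda e^{-\lambda}.\tag{2.1}$$

For $p=d/\binom{n-1}{r-1}$ and fixed $\beta>0$,

$$t=(\beta+o(1))\rho n\quad\Longrightarrow\quad p\binom t{r-1}=\beta^{r-1}\lambda+o(1).\tag{2.2}$$

### 2.2 Stable Algorithms

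The following is the standard influence bound for polynomials (compare [GJW20]), with vertices in place of edges. It holds in both models.

**Lemma 2.1.** *Let $R$ be a random set of vertices, independent of $(A,\omega)$, with $\mathbb P[v\in R]\le\theta$ for every $v$. Obtain $A'$ from $A$ by resampling all potential edges that meet $R$. If $f$ has degree $D$, then*

$$\mathbb E\|f(A,\omega)-f(A',\omega)\|^2\le2rD\theta\;\mathbb E\|f(A,\omega)\|^2 .$$

*Proof.* Fix $\omega$. Expand $f=\sum_F\hat f(F)\chi_F$ in the orthonormal functions $\chi_F=\prod_{e\in F}(A_e-p)/\sqrt{p(1-p)}$, where $F$ ranges over sets of at most $D$ potential edges. Given $R$, the expectation of $\chi_F(A)\chi_{F'}(A')$ is $1$ if $F=F'$ and no member of $F$ meets $R$. Otherwise it is $0$. So the left side equals

$$2\sum_F\|\hat f(F)\|^2\;\mathbb P[\text{some member of $F$ meets $R$}].$$

Each $F$ covers at most $rD$ vertices, so each probability is at most $rD\theta$. Now use $\sum_F\|\hat f(F)\|^2=\mathbb E\|f\|^2$ and average over $\omega$. ∎

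## 3 Independent Sets in $\mathcal H_r(n,p)$

In this section $p=d/\binom{n-1}{r-1}$.

### 3.1 Proof of the Achievability Result

Fix an integer $m$ and an even integer $q$ with

$$m\ge\frac{4r^2d}{\varepsilon\rho},\qquad q\ge\frac{4(d+1)(1+rd)^m}{\varepsilon\rho}.$$

Let $h(z):=\prod_{i=1}^q(1-z/i)$. Then $h(0)=1$ and $h(1)=\dots=h(q)=0$. For integers $z>q$, the value $h(z)=\binom{z-1}{q}$ is a positive integer.

Split $[n]$ into blocks $B_1,\dots,B_m$ whose sizes differ by at most one. Call an edge *tied* if two of its vertices lie in the same block, and let $Y_v$ count the tied edges containing $v$. For $v\in B_j$, define recursively

$$Z_v:=\sum_{T}A_{T\cup\{v\}}\prod_{u\in T}h(Z_u),\qquad f_v:=1-Z_v-Y_v ,$$

where $T$ ranges over the $(r-1)$-subsets of $B_1\cup\dots\cup B_{j-1}$. By induction on $j$, the polynomial $Z_v$ has degree at most $(rq)^j$ and takes nonnegative integer values. So $f$ has degree at most $D:=(rq)^m$.

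**There are no errors.** Each $f_v$ is an integer, and $f_v\ge1$ exactly when $Z_v=Y_v=0$. Suppose that an edge consists of such vertices. It is not tied, so one of its vertices $v$ lies in a later block than all the others. The edge then contributes $1$ to $Z_v$, a contradiction. Hence

$$V_f^\eta(A)=\{v:Z_v=Y_v=0\}\qquad\text{for all }\eta\ge0.$$

**The norm is bounded.** Let $N_v:=\sum_TA_{T\cup\{v\}}$, over the same sets $T$. This is binomial with mean at most $d$, so each of its moments is $O(1)$. The same holds for $Y_v$. For integers $t\ge1$, convexity gives

$$Z_v^t\le N_v^{t-1}\sum_TA_{T\cup\{v\}}\prod_{u\in T}h(Z_u)^t .$$

The entries $A_{T\cup\{v\}}$ are independent of the variables $Z_u$ from earlier blocks. So Hölder's inequality gives

$$\mathbb E Z_v^t\le\mathbb E N_v^t\cdot\max_{u\in B_1\cup\dots\cup B_{j-1}}\mathbb E\,h(Z_u)^{t(r-1)} .$$

As $Z_v=0$ on $B_1$, induction on $j$ shows that each moment of $Z_v$ is $O(1)$. Thus $\mathbb E\|f\|^2=O(n)$, which is at most $\xi(1-\varepsilon)\rho n$ for a suitable constant $\xi$.

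**The output is large.** Let $I_j$ and $X_j$ be the sets of vertices in the first $j$ blocks with $Z_v=0$ and with $Z_v>q$, respectively. Condition on the edges inside the first $j-1$ blocks. The variables $Z_v$ for $v\in B_j$ are then independent, and

$$\mathbb P[Z_v=0]=(1-p)^{\binom{|I_{j-1}|+|X_{j-1}|}{r-1}},\qquad \mathbb P[Z_v>q]\le\frac dq+\frac{rd}{n}|X_{j-1}|.\tag{3.1}$$

For the inequality, note that $Z_v>q$ requires either $N_v>q$ or an edge containing $v$ and a vertex of $X_{j-1}$. The expected number of edges through a given pair is $p\binom{n-2}{r-2}\le rd/n$.

By Hoeffding's inequality, with probability $1-e^{-\Omega(n)}$, in every block the proportions of vertices with $Z_v=0$ and with $Z_v>q$ are within $1/q$ of these conditional probabilities. Assume that this happens. Then

$$|X_j|\le(1+rd)|X_{j-1}|+(d+1)n/q\quad\text{for all }j,$$

so $|X_m|\le\varepsilon\rho n/4$ by the choice of $q$.

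Suppose that $|I_m|<(1-\varepsilon/2)\rho n$. Then $|I_{j-1}|+|X_{j-1}|\le(1-\varepsilon/4)\rho n$ for every $j$. By (2.2) and (2.1), the first probability in (3.1) is always at least $e^{-(1-\varepsilon/4)\lambda-o(1)}\ge2\rho$. This gives $|I_m|\ge(2\rho-1/q)n\ge\rho n$, a contradiction. Hence $|I_m|\ge(1-\varepsilon/2)\rho n$.

Finally, at most $n^2/m$ pairs of vertices share a block. So the number of tied edges is binomial with mean at most $rdn/m$. By Chernoff's bound, with probability $1-e^{-\Omega(n)}$ the tied edges cover at most $2r^2dn/m\le\varepsilon\rho n/2$ vertices. Removing these from $I_m$ leaves at least $(1-\varepsilon)\rho n$ vertices. This proves Theorem 1.4. ∎

### 3.2 Forbidden Structures

To prove Theorem 1.5 we may assume $\varepsilon\le1$. Fix an integer $L>3/\varepsilon$, so that $L\ge4$, and put

$$K:=2L(2L+1),\qquad M:=K+2L,\qquad b:=\lceil\rho n/L\rceil,\qquad s:=(L+2)b .$$

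The constants $L,K,M$ do not depend on $d$. Let $G\sim\mathcal H_r(Mn,p)$, with the same $p$ as before.

Call two independent $s$-sets of $G$ *adjacent* if they share $s-1$ vertices. A *cluster* is a connected component of this adjacency relation. A *core* of a cluster $\mathcal C$ is a set $U$ of vertices such that

$$|U|\le Mb\qquad\text{and}\qquad|S\setminus U|<b\quad\text{for all }S\in\mathcal C .$$

**Proposition 3.1.** *With probability at least $1-e^{-b}$, every cluster of $G$ has a core.*

*Proof.* A *ladder* is a sequence $S_0,\dots,S_K$ of $s$-sets in which each $S_j$ with $j\ge1$ has exactly $b$ *new* vertices, that is, vertices outside $S_0\cup\dots\cup S_{j-1}$. Its union has size $u:=s+Kb$, and $\rho n\le u\le Mb$.

A cluster $\mathcal C$ with no core contains a ladder. Indeed, start with any $S_0\in\mathcal C$. Suppose that $S_0,\dots,S_{j-1}$ have been chosen, where $j\le K$, and let $U$ be their union. Since $|U|\le Mb$ and $U$ is not a core, some $S\in\mathcal C$ has at least $b$ vertices outside $U$. Along a path in $\mathcal C$ from $S_0$ to $S$, the number of vertices outside $U$ starts at $0$ and changes by at most $1$ per step. Take $S_j$ to be a set on the path where it equals $b$.

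It remains to bound the expected number of ladders of independent sets. Choosing first the union and then the sets, and using (2.1), we see that the number of ladders is at most

$$\binom{Mn}{u}2^{(K+1)u}\le\left(\frac{eM2^{K+1}}{\rho}\right)^{u}\le\left(eM2^{K+1}e^{\lambda}\right)^{Mb}.$$

In a fixed ladder, each $S_j$ with $j\ge1$ contains $b\binom{s-b}{r-1}$ potential edges with exactly one new vertex. None of these lies in an earlier set. By (2.2),

$$p\binom{s-b}{r-1}\ge\left(1+\frac1{2L}\right)\lambda.\tag{3.2}$$

So all sets of the ladder are independent with probability at most

$$\exp\left(-\left(1+\tfrac1{2L}\right)\lambda Kb\right)=e^{-(M+1)\lambda b}.$$

The expected number is therefore at most $\big((eM2^{K+1})^Me^{-\lambda}\big)^b$. This is at most $e^{-b}$ for large $d$. ∎

### 3.3 Proof of the Intractability Result

Put $\eta:=\rho/(2L)$, so that $b\ge2\eta n$. Suppose that a random polynomial $f$ of degree $D\ge1$ $(k,\delta,\xi,\eta)$-optimizes the problem, where $k\ge(1+\varepsilon)\rho n$, $\xi\ge1$ and $\delta<1$. Then $k\le n$. Also $k\ge s+b$, because $3/L<\varepsilon$. We use one seed $\omega$ throughout and omit it from the notation.

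Identify the vertex set of $G$ with $[n]\times[M]$. For $x\in[M]^n$, let $G_x$ be the subhypergraph induced on $\{(v,x_v):v\in[n]\}$, viewed as a hypergraph on $[n]$. Then $G_x\sim\mathcal H_r(n,p)$, and

$$I_x:=\{(v,x_v):v\in V_f^\eta(G_x)\}$$

is an independent set of $G$. Call $x$ *successful* if $|I_x|\ge k$. In that case all $s$-subsets of $I_x$ lie in one cluster, which we call the cluster of $x$.

If every cluster of $G$ has a core, choose one for each cluster by a rule depending only on $G$. For successful $x$, let $U_x$ be the chosen core of its cluster. If $x$ is not successful, or if some cluster has no core, put $U_x:=\varnothing$. Thus $|U_x|\le Mb$ always, and

$$U_x\ne\varnothing\quad\Longrightarrow\quad|I_x\cap U_x|\ge s-b\ge5b.\tag{3.3}$$

**Claim 3.2.** *Let $(x,y)$ be a random pair of elements of $[M]^n$, independent of $(G,\omega)$, with $\mathbb P[x_v\ne y_v]\le\theta$ for every $v$. Then*

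$$\mathbb P[x\text{ and }y\text{ are successful and }U_x\ne U_y]\le\frac{18r\xi D\theta n}{b}.$$

*Proof.* Let $R:=\{v:x_v\ne y_v\}$ and $\Delta:=|R|+4\|f(G_x)-f(G_y)\|^2$. The pair $(G_x,G_y)$ is distributed as $(A,A')$ in Lemma 2.1. Hence

$$\mathbb E\Delta\le\theta n+8rD\theta\xi k\le9r\xi D\theta n .$$

Suppose that $x$ and $y$ are successful and that $(v,x_v)\in I_x\setminus I_y$. Then $v\in R$, or $v$ is an error for $G_y$, or $f_v(G_x)\ge1$ while $f_v(G_y)\le1/2$. Therefore

$$|I_x\setminus I_y|\le\eta n+\Delta\le b/2+\Delta .$$

If $\Delta\le b/2$, then $|I_x\cap I_y|\ge k-b\ge s$. In that case $x$ and $y$ have the same cluster, so $U_x=U_y$. The claim follows from Markov's inequality. ∎

*Proof of Theorem 1.5.* Put $c:=\eta^2/(10r)$, and suppose that $\delta\le c$ and $\xi D\le cn$. Choose $x\in[M]^n$ and $v\in[n]$ uniformly, independently of each other and of $(G,\omega)$. Obtain $y$ from $x$ by replacing $x_v$ with a fresh uniform element of $[M]$. Let $w:=(v,x_v)$ be the old copy of $v$.

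Given $(G,\omega,x)$, the vertex $w$ is uniform among the $n$ copies selected by $x$. By (3.3) and Proposition 3.1,

$$\mathbb P[w\in U_x]\ge(1-\delta-e^{-b})\,\frac{5b}n\ge\frac{2b}n .$$

Given $(G,\omega,y)$, the vertex $w$ is uniform among all $Mn$ vertices of $G$, because $(v,x_v)$ is independent of $y$. So

$$\mathbb P[w\in U_y]\le\frac{Mb}{Mn}=\frac bn .$$

It follows that $\mathbb P[U_x\ne U_y]\ge b/n\ge2\eta$. On the other hand, Claim 3.2 with $\theta=1/n$ gives

$$\mathbb P[U_x\ne U_y]\le2\delta+\frac{18r\xi D}{b}\le2c+\frac{9rc}{\eta}<2\eta .$$

This is a contradiction. ∎

The proof of the main theorem is now complete. Resampling more vertices gives the following supplement, which extends the conclusion of [HS25] to hypergraphs.

**Proposition 3.3.** *Every $f$ as at the start of this subsection satisfies $1-\delta=O\big((\xi D/n)^{1/4}\big)$.*

*Proof.* Let $x$ be uniform, and let $Q\subseteq[n]$ contain each vertex independently with probability $\theta:=(\xi Dn)^{-1/2}$. Obtain $y$ from $x$ by resampling the coordinates in $Q$. Given $G,\omega,Q$ and the coordinates outside $Q$, the vectors $x$ and $y$ are independent and identically distributed. By Jensen's inequality, both are successful with probability at least $(1-\delta)^2$. So Proposition 3.1 and Claim 3.2 give

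$$\mathbb P[U_x=U_y\ne\varnothing]\ge(1-\delta)^2-e^{-b}-18r\xi D\theta n/b .$$

Let $W:=\{(v,x_v):v\in Q\}$. Given $(G,\omega,x)$ with $U_x\ne\varnothing$, the variable $|W\cap U_x|$ dominates $\mathrm{Bin}(5b,\theta)$, by (3.3). Given $(G,\omega,y)$, the variable $|W\cap U_y|$ is a sum of independent indicators with mean $\theta|U_y|/M\le\theta b$. Comparing each with $3\theta b$ by Chebyshev's inequality, we get

$$\mathbb P[U_x=U_y\ne\varnothing]\le\frac5{4\theta b}+\frac1{4\theta b}.$$

Since $b=\Omega(n)$, the two bounds give $(1-\delta)^2=O\big(\sqrt{\xi D/n}\big)$. ∎

## 4 Balanced Independent Sets in $\mathcal H(r,n,p)$

We now prove Theorem 1.6, with $p=d/n^{r-1}$. Note that $\rho\le\tau\le\sigma$, and that $\sigma/\rho$ does not depend on $d$.

### 4.1 Statistical Threshold

We follow the standard variant of Frieze's argument that uses Talagrand's inequality [JŁR00, Section 7.1], in the following form [AS16, Theorem 7.7.1].

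> Let $X$ be a function of independent variables that changes by at most $1$ when one variable changes. Suppose that, for each $j$, whenever $X\ge j$ the values of some $j$ or fewer variables force $X\ge j$. Then $\mathbb P[X\le k-t\sqrt k]\;\mathbb P[X\ge k]\le e^{-t^2/4}$ for all $k,t>0$.

For fixed $\beta>0$, let $k$ be the largest integer at most $\beta\sigma n$ such that all $\gamma_ik$ are integers. A $\gamma$-balanced $k$-set contains $\Gamma k^r$ potential edges, and $p\Gamma k^{r-1}=\beta^{r-1}\lambda+o(1)$. Let $N$ count the independent $\gamma$-balanced $k$-sets.

For the upper bound, take $\beta=1+\varepsilon$. Then

$$\mathbb EN\le\binom{rn}ke^{-p\Gamma k^r}\le\big(er\,e^{-\varepsilon\lambda+o(1)}\big)^k=e^{-\Omega(n)},$$

and every larger $\gamma$-balanced set contains one of size $k$.

For the lower bound, take $\beta=1-\varepsilon/2$. Two $\gamma$-balanced $k$-sets $S,S'$ with $\ell_i$ common vertices in $V_i$ share $\prod_j\ell_j$ potential edges. For each $i$, this product is at most $\Gamma k^{r-1}\ell_i/\gamma_i$. Averaging with weights $\gamma_i$ bounds it by $\Gamma k^{r-1}|S\cap S'|$.

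Put $\Lambda:=(1-p)^{-\Gamma k^{r-1}}\le e^{(1-\varepsilon/3)\lambda}$. With $S$ fixed and $S'$ uniform,

$$\frac{\mathbb EN^2}{(\mathbb EN)^2}\le\mathbb E\Lambda^{|S\cap S'|}\le\sum_{T\subseteq S}\Lambda^{|T|}\,\mathbb P[T\subseteq S']\le\left(1+\frac{\Lambda k}n\right)^k\le e^{\Lambda\sigma k}.$$

Let $\zeta:=\varepsilon\gamma_{\min}/4$. By (2.1), $\Lambda\sigma\le\zeta^2/8$ for large $d$. So $\mathbb P[N>0]\ge e^{-\zeta^2k/8}$.

Let $X$ be the largest size of an independent set with at most $\gamma_ik$ vertices in each $V_i$. Group the potential edges by their vertex in $V_1$. As a function of these groups, $X$ satisfies the hypotheses of Talagrand's inequality, and $X\ge k$ exactly when $N>0$. Therefore

$$\mathbb P[X\le(1-\zeta)k]\le e^{-\zeta^2k/8}.$$

If $X>(1-\zeta)k$, some independent set has at least $(\gamma_i-\zeta)k\ge(1-\varepsilon/4)\gamma_ik$ vertices in each $V_i$. It contains a $\gamma$-balanced set of size at least $(1-\varepsilon)\sigma n$. ∎

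### 4.2 Proof of the Achievability Result

This is the algorithm of [DW24], which we include for completeness. Assume that $\gamma_r=\gamma_{\max}$. For $i<r$, fix $S_i\subseteq V_i$ of size $\lceil k_i\rceil$, and let $f$ be the indicator of $S_i$ on $V_i$. For $v\in V_r$, let $f_v$ be $1$ minus the number of edges in $S_1\times\dots\times S_{r-1}\times\{v\}$.

There are no errors, and $\mathbb E\|f\|^2=O(n)$. The events $\{f_v=1\}$ for $v\in V_r$ are independent. Each has probability $\exp(-(1-\varepsilon)^{r-1}\lambda+o(1))$, which is at least $2\tau$ by (2.1). By Hoeffding's inequality, at least $\tau n\ge k_r$ of them occur with probability $1-e^{-\Omega(n)}$. ∎

### 4.3 Proof of the Intractability Result

Fix an integer $L>3/(\varepsilon\gamma_{\min})\ge3r$, and define $K$ and $M$ as in Section 3.2. Put

$$b:=\lceil\tau n/L\rceil,\qquad s_i:=\lceil\gamma_iLb\rceil+2b,\qquad s:=\sum_is_i .$$

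Then $(L+2)b\le s\le2Lb$, and $k_i\ge s_i+b$ for all $i$. Let $G\sim\mathcal H(r,Mn,p)$ have parts $V_i\times[M]$. In the definitions of clusters and ladders, use only the $s$-sets with exactly $s_i$ vertices in the $i$th part for each $i$.

In a ladder, a new vertex in part $i$ forms at least $\prod_{j\ne i}(s_j-b)$ potential edges with the vertices of its set that are not new. In place of (3.2), we have

$$p\prod_{j\ne i}(s_j-b)\ge\left(1+\frac1L\right)p\prod_{j\ne i}(\gamma_j\tau n)=\left(1+\frac1L\right)\frac{\gamma_{\max}}{\gamma_i}\,\lambda\ge\left(1+\frac1{2L}\right)\lambda .$$

We still have $\rho n\le u\le Mb$. Since $G$ now has $rMn$ vertices, the count of ladders has $erM$ in place of $eM$. So Proposition 3.1 holds with the same proof.

Now repeat Section 3.3 with $|V|=rn$ in place of $n$ and with $\eta:=\tau/(2rL)$, so that $b\ge2\eta|V|$. Call $x$ successful if $I_x$ has at least $k_i$ vertices in the $i$th part for each $i$. The subsets of $I_x$ with part sizes $s_1,\dots,s_r$ then lie in one cluster, and (3.3) holds. In Claim 3.2, we have $\mathbb E\|f\|^2\le\xi|V|$. The bound $|I_x\setminus I_y|\le b$ leaves at least $k_i-b\ge s_i$ common vertices in the $i$th part, so $x$ and $y$ again have the same cluster. The rest of the argument is unchanged. ∎
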